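\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact range of weights in the oblique derivative problem\\
for parabolic equations with coefficients\\ measurable in time in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find all power weights for which the oblique derivative problem in a wedge,
for a non-divergence parabolic operator with coefficients measurable in $t$, is coercively
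solvable in anisotropic Sobolev spaces. The answer involves critical exponents averaged in
time, and it may extend beyond the Muckenhoupt range. It is deduced from a criterion that
holds above an arbitrary Lipschitz graph.
\end{abstract}

\section{Introduction}

Let
$$
\cL=\partial_t-a^{ij}(t)D_iD_j,\qquad x\in\R^n,\quad t\in\R,
$$
where repeated indices are summed and $A(t)=(a^{ij}(t))$ is a real symmetric matrix,
measurable in $t$, with eigenvalues in $[\nu,\nu^{-1}]$, $\nu>0$.

Mixed-norm coercive estimates for such operators go back to Krylov \cite{Kr1,Kr2}. Kozlov
and Nazarov proved weighted estimates for the Dirichlet problem in a half-space \cite{KN}
and in a wedge \cite{KN1}, and for the oblique derivative problem in a half-space \cite{KN2}
(see also \cite{DKZ}) and in a wedge \cite{KN3}. The later papers \cite{KLS1,KLS2} on cones
and polyhedra concern the Dirichlet problem and use the critical exponents of \cite{KN1}.
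Dong and Li \cite{DL} treated the elliptic oblique derivative problem, without weights, in
domains with a small Lipschitz constant. The heat equation with oblique conditions in a plane
angle was studied by other methods in \cite{GSV1,GSV2}.\medskip

Here we replace the sufficient condition of \cite{KN3} by a necessary and sufficient one. Let
$2\le m\le n$. We write $x=(x',x'')\in\R^m\times\R^{n-m}$ and $x'=(x_1,\hat x)$. Let
$$
K=\{x'\,:\,x_1>\phi(\hat x)\},\qquad \cK=K\times\R^{n-m},
$$
where $\phi$ is Lipschitz and positively homogeneous of degree one. Such a cone $K$ is called
strictly Lipschitz. The problem is
\begin{equation}\label{problem}
\cL u=f\ \text{ in }\cK\times\R;\qquad
D_1u=0\ \text{ on }(\partial K\setminus\{0\})\times\R^{n-m}\times\R.
\end{equation}
If $G$ is the Green function of the Dirichlet problem for $\cL$ in $\cK$, the solution
considered in \cite{KN3} is
\begin{equation}\label{S}
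Sf(x,t)=\int_0^\infty\!\int_{-\infty}^t\int_{\cK}
D_{y_1}G(x+\zeta e_1,y;t,s)f(y,s)\,dy\,ds\,d\zeta .
\end{equation}

Fix $1<p,q<\infty$, and let $X_0$ be either of the spaces
$$
L_{p,q}=L_q(\R\to L_p(\cK)),\qquad \widetilde L_{p,q}=L_p(\cK\to L_q(\R)).
$$
For a weight $w=w(x)>0$ let $X$ be the space with the norm $\|wf\|_{X_0}$. If
$w=|x'|^\mu$, we write $X=X_\mu$. We call $w$ (or $\mu$) \emph{admissible} if
\begin{equation}\label{coercive}
\|\partial_tu\|_X+\|D^2u\|_X\le C\|f\|_X
\end{equation}
for $u=Sf$ and all $f\in C_0^\infty(\cK\times\R)$.

Next we define the exponents. Put $Z_R(t_0)=(\cK\cap\{|x|<R\})\times(t_0-R^2,t_0]$. For
$1\le q\le\infty$, let $\lambda_q^+$ be the supremum of those $\lambda$ for which
\begin{equation}\label{lambda}
\Big(\frac1{R^2}\int_{t_0-R^2/4}^{t_0}|v(x,t)|^q\,dt\Big)^{1/q}
\le C(\lambda)\Big(\frac{|x'|}R\Big)^{\lambda}\sup_{Z_R(t_0)}|v|,\qquad x\in\cK,\ |x|<\frac R2,
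\end{equation}
for all $R>0$, all $t_0$ and all bounded solutions of $\cL v=0$ in $Z_R(t_0)$ that vanish
continuously on $\partial\cK$. Let $\lambda_q^-$ be the same number for the matrix $A(-t)$.
For $q=\infty$ the left-hand side of \eqref{lambda} is a supremum in $t$, and
$\lambda_\infty^\pm$ are the critical exponents $\lambda_c^\pm$ of \cite{KN1}. We shall see that
\begin{equation}\label{order}
0<\lambda_c^\pm\le\lambda_q^\pm\le\lambda_c^\pm+2/q .
\end{equation}

\begin{prop}[\cite{KN3}, Theorem 2]\label{old}
Let $K$ be strictly Lipschitz, and let $\partial K\setminus\{0\}$ be of class $C^{1,1}$.
Then $\mu$ is admissible if
\begin{equation}\label{oldrange}
-\frac mp+(1-\lambda_c^+)_+<\mu<m-\frac mp-(1-\lambda_c^-)_+ .
\end{equation}
\end{prop}

Instead of smoothness we use a one-sided condition.
\begin{itemize}
\item[(F)] For each $\delta>0$ there is $c>0$ with the following property. If $y\in\partial K$
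and $0<r<c|y|$, then for some unit vector $\mathbf n$ we have $(x'-y)\cdot\mathbf n>-\delta r$
for all $x'\in K$ with $|x'-y|<r$.
\end{itemize}
It holds if $\partial K\setminus\{0\}$ is of class $C^1$, and it holds for every convex cone.
Our main result is as follows.

\begin{theorem}\label{main}
Let $K$ be a strictly Lipschitz cone satisfying {\rm(F)}, and let $1<p,q<\infty$. In each of
the scales $L_{p,q}$ and $\widetilde L_{p,q}$ the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] The number $\mu$ is admissible.
\item[\rm(b)] For every bounded interval $(t_0,t_1)$ and every $f\in X_\mu$, problem
\eqref{problem} in $\cK\times(t_0,t_1)$ with $u(\cdot,t_0)=0$ has exactly one solution with
$\partial_tu,D^2u\in X_\mu$, and \eqref{coercive} holds there with $C$ independent of $f,t_0,t_1$.
\item[\rm(c)] With $q'=q/(q-1)$,
\begin{equation}\label{range}
-\frac mp+(1-\lambda_q^+)_+<\mu<m-\frac mp-1+\lambda_{q'}^- .
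\end{equation}
\end{itemize}
If they hold, then for every $f\in X_\mu$ problem \eqref{problem} on the whole time axis has
a solution satisfying \eqref{coercive}, unique up to an affine function of $x_2,\dots,x_n$.
\end{theorem}

Condition (F) serves only to produce one admissible $\mu$.

\begin{theorem}\label{lip}
Let $K$ be any strictly Lipschitz cone. Then either no $\mu$ is admissible, or all
conclusions of Theorem \ref{main} hold. For $p=q=2$ the second alternative always takes place.
\end{theorem}

\begin{rem}
By \eqref{order}, the interval \eqref{range} contains \eqref{oldrange}. It can be larger for
two independent reasons.

First, its right end is not truncated at the Muckenhoupt bound $m-m/p$. If
$\overline K\setminus\{0\}$ lies in an open half-space, then $\lambda_c^\pm>1$
{\rm\cite[Theorem 2.4]{KN1}}, so \eqref{range} passes this bound for every $\cL$. For the heat
operator in a plane angle of opening $\vartheta<\pi$, the right end moves from $2-2/p$ to
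$1-2/p+\pi/\vartheta$.

Second, averaging in time may increase the exponents. In Section \ref{examples} we give
operators for which \eqref{oldrange} is arbitrarily short, while \eqref{range} has length $4/3$.
We also show there that the first alternative in Theorem \ref{lip} occurs.
\end{rem}

Section \ref{prelim} contains two-sided bounds for $G$ in terms of positive solutions. For
time-independent operators this way of describing Dirichlet heat kernels is well known, see
\cite{LS}. In Section \ref{graph} we characterize admissible weights above any Lipschitz
graph by three inequalities of Hardy type (Theorem \ref{criterion}). The reduction to the
Dirichlet problem for $D_1u$ is taken from \cite{KN2,KN3}. Integration along the oblique
direction combined with a Hardy inequality was used in \cite{DL}. Theorems \ref{main} and
\ref{lip} are proved in Section \ref{wedge}. Four auxiliary lemmas are placed in the
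Appendix.\medskip

We write $z=(x,t)$, $\eta=(y,s)$, $|z-\eta|=|x-y|+|t-s|^{1/2}$, $z^r=(x+re_1,t)$ and
$\bar x=(x_2,\dots,x_n)$. The integral operator with kernel $G=G(z,\eta)$ is denoted by
$G[\,\cdot\,]$, and similarly for other kernels. The letters $C$ and $c$ stand for positive
constants, and $\asymp$ means a two-sided inequality with such constants.

\section{Preliminary results}\label{prelim}

In Sections \ref{prelim} and \ref{graph} the wedge is replaced by
$\Omega=\{x_1>\phi(\bar x)\}$, where $\phi$ is any function with Lipschitz constant $\Lambda$.
The operator $S$ and admissibility are defined as before. We put $\cO=\Omega\times\R$ and
$\rho(z)=x_1-\phi(\bar x)\asymp\operatorname{dist}(x,\partial\Omega)$. For $0<\delta\le1$,
$z_\delta$ is the point that differs from $z$ only in the coordinate $x_1$ and has
$\rho(z_\delta)=\delta\rho(z)$.

\subsection{Weights and Hardy operators}

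A positive function $\Phi$ on $\cO$ is called \emph{tame} if for every $L$
$$
\Phi(z)\le C(L)\Phi(\eta)\qquad\text{whenever}\quad |z-\eta|\le L\min\{\rho(z),\rho(\eta)\}.
$$
It suffices to check this for one $L$, since the two points can be joined by a segment in the
coordinates $(\rho,\bar x,t)$. Iteration gives a number $b$ such that
\begin{equation}\label{poly}
C^{-1}(R/r)^{-b}\le\Phi(z^R)/\Phi(z^r)\le C(R/r)^b,\qquad 0<r\le R.
\end{equation}
The function $\rho$ is tame, and in a wedge so is $|x'|$.

From now on $w=w(x)$ is tame. The dual space $X'$ is of the same type as $X$, with the
parameters $w^{-1},p',q'$. The maximal operators $\mathcal M_x$ in $x$ and $\mathcal M_t$ in
$t$ are bounded in $X_0$ by the Fefferman--Stein theorem \cite{FeSt}. Hence $\mathcal M_t$
is bounded in $X$. So is the local maximal operator
$$
\cN g(z)=\sup_{0<r\le L\rho(z)}r^{-n-2}\int_{\{|\eta-z|<r,\ \rho(\eta)>\rho(z)/L\}}|g(\eta)|\,d\eta,
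$$
because $w\cN g\le C\mathcal M_x\mathcal M_t(wg)$. The number $L$ is a large constant that
may change from line to line.

A \emph{box of generation} $j\in\mathbb Z$ is a set
$$
Q=\{z\,:\,\bar x\in\Delta,\ 0<\rho(z)\le r_Q,\ t\in I\},\qquad r_Q=2^j,
$$
where $\Delta\subset\R^{n-1}$ is a dyadic cube of side $2^j$ and $I$ is a dyadic interval of
length $4^j$. The sets $W_Q=Q\cap\{\rho>r_Q/2\}$ form a partition of $\cO$. We denote by $g_Q$
the mean value of $g$ over $W_Q$, and by $Q^{(k)}$ the box of generation $j+k$ containing $Q$.
For tame $\Phi$ and $k\ge0$ we define
$$
\cH_\Phi g=\sum_Q\frac{\Phi}{\Phi_Q}\,g_Q\one_Q,\qquad
B^k_\Phi g=\sum_Q\frac{\Phi_Q}{\Phi_{Q^{(k)}}}\,g_{Q^{(k)}}\one_{W_Q}.
$$
Then $B_\Phi^kB_\Phi^l=B_\Phi^{k+l}$, and $\cH_\Phi g\asymp\sum_kB_\Phi^kg$ for $g\ge0$. Each
$B^k_\Phi$ is dominated by a multiple of $\cN$ and is therefore bounded. For $\Phi=1$ we have
$B_1^kg(z_{2^{-k}})=B_1^0g(z)$, so that
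\begin{equation}\label{B1}
\|B_1^kg\|_{X_0}\le C2^{-k/p}\|g\|_{X_0}.
\end{equation}

\subsection{Estimates in the whole space}

Let $\Gamma$ be the fundamental solution of $\cL$. The next facts are recalled in
\cite[Section 2.1]{KN2}. The $L_{p,q}$ bound is due to Krylov, and the $\widetilde L_{p,q}$
bound is from \cite{KN}.

\begin{prop}\label{whole}
For $t>s$ we have
$|D_x^\alpha\Gamma(z,\eta)|\le C(t-s)^{-\frac{n+|\alpha|}2}e^{-\sigma|x-y|^2/(t-s)}$
with some $\sigma>0$. The operator $f\mapsto D^2\Gamma[f]$ is bounded in $L_{p,q}$ and in
$\widetilde L_{p,q}$ on $\R^n\times\R$.
\end{prop}

Suppose that $\cL v=F$ in $\Pi=\{|y-x|<r,\ t-r^2<s\le t\}$. Representing a cut-off of $v$ by
means of $\Gamma$, we obtain the interior estimate
\begin{equation}\label{interior}
r^k|D^kv(z)|\le\frac C{|\Pi|}\int_\Pi|v|+C\sum_{i\le k}r^{i+2}\sup_\Pi|D^iF|.
\end{equation}

\subsection{Positive solutions and the Green function}

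We use the following results of Fabes, Garofalo, Salsa, Safonov and Yuan
\cite{FGS,FS,FSY}: the Carleson estimate with H\"older decay, the comparison theorem and the
backward Harnack inequality. They require no smoothness of the coefficients. For
$z_0=(x_0,t_0)\in\partial\cO$ put
$\Pi_r(z_0)=\{z\in\cO:|x-x_0|<r,\ |t-t_0|<r^2\}$.

\begin{prop}\label{BHP}
{\rm(i)} There are $L_0,\gamma,C>0$, depending only on $n,\nu,\Lambda$, with the following
property. Let $v,\tilde v$ be positive solutions of $\cL v=0$ in $\Pi_{L_0r}(z_0)$ that vanish
continuously on $\partial\cO$, and let $\eta^\pm=(x_0+re_1,t_0\pm2r^2)$. Then
$$
v\le C(\rho/r)^\gamma v(\eta^+),\qquad v/\tilde v\le Cv(\eta^+)/\tilde v(\eta^-)
\qquad\text{in }\Pi_r(z_0).
$$
{\rm(ii)} Let $\Omega_0$ be a bounded Lipschitz domain. Let $v\ge0$ solve $\cL v=0$ in
$\Omega_0\times(0,\infty)$ and vanish continuously on the lateral boundary. Then
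$v(x,s)\le Cv(x,t)$ if $1\le s-\operatorname{dist}(x,\partial\Omega_0)^2\le t\le s$. Here $C$
depends only on $n$, $\nu$, the Lipschitz character and the diameter of $\Omega_0$.
\end{prop}

After reversal of time the same holds for $\cL^*=-\partial_t-a^{ij}(t)D_iD_j$.

\begin{lem}\label{profile}
There are tame functions $h^\pm$ that vanish continuously on $\partial\cO$ and satisfy
$\cL h^+=0$ and $\cL^*h^-=0$. For any such functions, put
$\pi_r^\pm(z)=h^\pm(z)/h^\pm(z^r)$. Then
\begin{equation}\label{decay}
\pi_r^\pm(z)\le C\Big(\frac{\rho(z)}{\rho(z)+r}\Big)^\gamma .
\end{equation}
If $\cL v=0$ in $\Pi=\{\eta\in\cO:|y-x|<r,\ t-r^2<s\le t\}$ and $v$ vanishes continuously on
$\partial\cO$, then
\begin{equation}\label{compare}
|v(z)|\le C\pi_r^+(z)\sup_\Pi|v| .
\end{equation}
Finally, for $r=\sqrt{t-s}>0$,
\begin{align}
G(z,\eta)&\le C\pi_r^+(z)\pi_r^-(\eta)\,r^{-n}e^{-\sigma|x-y|^2/r^2},\label{upper}\\
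G(z,\eta)&\ge c(L)\,\pi_r^+(z)\pi_r^-(\eta)\,r^{-n}\qquad
\text{if }\ \rho(z),\rho(\eta),|x-y|\le Lr.\label{lower}
\end{align}
\end{lem}

\begin{proof}
Let $\Omega_R=\{0<\rho<R,\ |x_i|<R\text{ for }i\ge2\}$. Take a positive solution $v_R$ in
$\Omega_R\times(-2R^2,\infty)$ that vanishes on the lateral boundary and equals $1$ at a fixed
point of $\cO$. The domains $\Omega_R/R$ have uniformly bounded Lipschitz characters and
diameters. By Proposition \ref{BHP}(ii) and the usual Harnack inequality, on each bounded
subset of $\cO$ the functions $v_R$ with large $R$ satisfy the tameness inequality, with
constants depending only on $n,\nu,\Lambda$. By \eqref{interior} and Proposition \ref{BHP}(i),
a subsequence converges locally uniformly in $\overline\cO$. Its limit is $h^+$, and $h^-$ is
obtained in the same way.

If $\rho(z)\ge cr$, then $\pi_r^\pm(z)\asymp1$, and \eqref{decay} and \eqref{compare} are
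trivial. Otherwise let $z_0$ be the boundary point below $z$. Proposition \ref{BHP}(i) and
tameness give \eqref{decay}. Let $V$ be the solution in $\Pi_{r/2}(z_0)$ that is $0$ on
$\partial\cO$ and $1$ on the rest of the parabolic boundary. Then $|v(z)|\le V(z)\sup_\Pi|v|$.
Comparison of $V$ with $h^+$ at the scale $r/(2L_0)$ gives \eqref{compare}.

To get \eqref{upper}, apply \eqref{compare} with radius $r/2$ in the variable $z$, then its
adjoint version in $\eta$, and use $G\le\Gamma$. Comparison with $h^+$ in $z$ and with $h^-$ in
$\eta$, at a scale $cr$, reduces \eqref{lower} to points with $\rho\asymp r$ and time gap
$\asymp r^2$. For such points $G\ge cr^{-n}$ by the Harnack inequality.
\end{proof}

We fix $h^\pm$ and put $H^\pm=h^\pm/\rho$. These functions are tame.

\section{Oblique derivative problem above a Lipschitz graph}\label{graph}

\begin{theorem}\label{criterion}
A tame weight $w$ is admissible if and only if
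\begin{equation}\label{three}
\cH_1\text{ and }\cH_{H^+}\text{ are bounded in }X,\qquad \cH_{H^-}\text{ is bounded in }X'.
\end{equation}
In this case, for each $f\in X$ the equation $\cL u=f$ in $\cO$ has a solution with
\begin{equation}\label{full}
\|\partial_tu\|_X+\|D^2u\|_X+\|\rho^{-1}D_1u\|_X\le C\|f\|_X .
\end{equation}
A solution in $\cO$, or in $\Omega\times(-\infty,t_1)$, for which the left-hand side is finite
is unique up to an affine function of $\bar x$.
\end{theorem}

\begin{rem}
For $p=q$, Lemma \ref{improve} shows that \eqref{three} is equivalent to
$\int_Q\Psi\le C\int_{W_Q}\Psi$ for all boxes $Q$ and for the three functions
$\Psi=w^p$, $(wH^+)^p$, $(H^-/w)^{p'}$.
\end{rem}

If $f$ is smooth in $x$ and compactly supported in $\cO$, then \eqref{S} reads
$$
Sf(z)=-\int_0^\infty v(z^\zeta)\,d\zeta,\qquad v=G[D_1f].
$$
Thus $D_1Sf=v$ and $\cL Sf=f$. Also $S\cL U=U$ if $U$ is smooth in $x$, Lipschitz in $t$ and
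compactly supported in $\cO$.

\subsection{Sufficiency}

\emph{Step 1. Under \eqref{three}, the operator $\cP g=\rho^{-1}G[\rho^{-1}g]$ is bounded in
$X$.}

Let $g\ge0$ and $R=|z-\eta|$. If $R\le c\rho(z)$ with small $c$, we use
$G\le\Gamma\le CR^{-n}$. This part of $\cP g$ is at most $C\cN g$.

If $R>c\rho(z)$, then $\rho(z),\rho(\eta)\le CR$. Choose boxes $Q\ni z$ and $Q'\ni\eta$ of the
same generation with $r_Q\asymp R$. With $r=\sqrt{t-s}$ we have
$\pi_r^\pm\le C(R/r)^b\pi_R^\pm$ by \eqref{poly}, and $R/r=1+|x-y|/r$. The exponential in
\eqref{upper} absorbs all powers of $R/r$. Hence
$$
\frac{G(z,\eta)}{\rho(z)\rho(\eta)}
\le C\,\frac{\pi_R^+(z)\pi_R^-(\eta)}{\rho(z)\rho(\eta)R^n}
\le\frac C{|Q|}\,\frac{H^+(z)}{H^+_Q}\,\frac{H^-(\eta)}{H^-_{Q'}} .
$$
The distance between $Q$ and $Q'$ is at most $Cr_Q$. On $W_{Q'}$ the function
$\cH_{H^-}^*g$ equals $(|W_{Q'}|H^-_{Q'})^{-1}\int_{Q'}H^-g$. Therefore
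$$
\cP g\le C\cN g+C\,\cH_{H^+}\cN\,\cH^*_{H^-}g,
$$
and the claim follows.\medskip

\noindent\emph{Step 2. If $\cP$ and $\cH_1$ are bounded in $X$, then \eqref{full} holds for
$u=Sf$, $f\in C_0^\infty(\cO)$.}

Take a smooth partition of unity $\{\chi_Q\}$, with $\chi_Q$ supported in the
$cr_Q$-neighborhood of $W_Q$. Take cut-offs $\theta_Q$ equal to $1$ in the
$2cr_Q$-neighborhood of $W_Q$ and supported in its $3cr_Q$-neighborhood. Their derivatives
obey the usual bounds at the scale $r_Q$, and $c$ is so small that $\rho\asymp r_Q$ on the
supports. Put
$$
U=\sum_Q\theta_Q\Gamma[\chi_Qf],\qquad
F=\cL U-f=\sum_Q[\cL,\theta_Q]\,\Gamma[\chi_Qf].
$$
The sums are finite, and $Sf=U-SF$.

By the Gaussian bounds,
$$
|D^2U|+\rho^{-1}|DU|\le C\sum_Q\theta_Q|D^2\Gamma[\chi_Qf]|+C\cN f .
$$
Split the boxes into finitely many classes so that in each class the supports of the $\theta_Q$
are disjoint. For one class, apply Lemma \ref{diag} in $X_0$ to the operator $D^2\Gamma$, to
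these supports and to the function $\sum w_Q\chi_Qf$. Since $w\asymp w_Q$ on the support of
$\theta_Q$, Proposition \ref{whole} gives
$\|D^2U\|_X+\|\rho^{-1}DU\|_X\le C\|f\|_X$.

The coefficients of $[\cL,\theta_Q]$ vanish within distance $cr_Q$ of the support of $\chi_Q$.
Hence $\rho^{|\alpha|}|D^\alpha F|\le C(\alpha)\inf_{W_Q}\cN f$ in the $cr_Q$-neighborhood of
$W_Q$. Let $v=G[D_1F]=D_1SF$. Then $|v|/\rho\le C\cP\cN f$, and \eqref{interior} yields
$$
\sup_{W_Q}\rho|D^2v|\le Cg_Q,\qquad g=\cN(v/\rho)+\cN f,\qquad \|g\|_X\le C\|f\|_X .
$$
The ray $\{z^\zeta:\zeta>0\}$ meets only those $W_Q$ for which $z\in Q$. Thus
$$
|D^2SF(z)|\le\int_0^\infty|D^2v(z^\zeta)|\,d\zeta\le C\sum_{Q\ni z}g_Q=C\cH_1g(z).
$$
The equation gives the bound for $\partial_tSf$, and Step 2 is complete.

For general $f\in X$, approximate $f$ by $f_k\in C_0^\infty(\cO)$. By \eqref{full} and the
Poincar\'e inequality, the functions $Sf_k$, corrected by affine functions of $\bar x$, converge
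to a solution satisfying \eqref{full}.

\subsection{Uniqueness}\label{unique}

Assume \eqref{three}. Let $\cL u=0$ for $t<t_1\le\infty$, and let the left-hand side of
\eqref{full} over this set be finite. Put $v=D_1u$. For
$\psi\in C_0^\infty(\Omega\times(-\infty,t_1))$ let $\varphi=G^*[\psi]$. Then
$\varphi/\rho=\cP^*(\rho\psi)\in X'$, and $D\varphi\in X'$ by the adjoint form of
\eqref{interior}. Let $\chi$ be a finite sum of the $\chi_Q$ that equals $1$ on the support of
$\psi$. Testing the equation $\cL v=0$ with $\chi\varphi$, we get
\begin{equation}\label{test}
\Big|\int v\psi\Big|\le C\int_{\{\chi\ne1\}}\frac{|v|}\rho\Big(\frac{|\varphi|}\rho+|D\varphi|\Big).
\end{equation}
The integrand is summable. Letting $\chi\uparrow1$, we obtain $v=0$.

Now $D^2u$ is a solution independent of $x_1$. Let $g=\cN(\one_{t<t_1}|D^2u|)\in X$. By
\eqref{interior}, $|D^2u(z)|\le Cg_Q$ for each of the infinitely many boxes $Q\ni z$. Since
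$\cH_1g$ is finite almost everywhere, $D^2u=0$. Then $\partial_tu=0$ as well.

\subsection{Necessity}

Let $w$ be admissible. The maps $T_0f=\partial_tSf$ and $T_1f=D_1D_1Sf$ extend to bounded
operators in $X$. By approximation, the extensions are given by the same formulas for bounded
$f$ with compact support in $\cO$. For a small $\delta$, to be fixed below, put
$$
Jg(z)=\int_\delta^1g(z_\tau)\,d\tau,\qquad\text{so that}\qquad
JD_1g(z)=\frac{g(z)-g(z_\delta)}{\rho(z)} .
$$
The maps $z\mapsto z_\tau$ act only on $x$ and have constant Jacobians, and $w$ is tame. Hence
$J$ and $J^*$ are bounded in $X$. For $t>s$ the bounded operator $T=-JT_1J^*$ has the kernel
$$
T(z,\eta)=\frac{G(z,\eta)-G(z_\delta,\eta)-G(z,\eta_\delta)+G(z_\delta,\eta_\delta)}{\rho(z)\rho(\eta)} .
$$

Let $Q^-$ be the box $Q$ shifted by $-2r_Q^2$ in time. For $z\in Q$ and $\eta\in Q^-$,
estimates \eqref{upper} and \eqref{lower} give
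$G(z,\eta)\asymp r_Q^{-n}h^+(z)h^-(\eta)/(h^+_Qh^-_Q)$. By \eqref{decay},
$h^\pm(z_\delta)\le C\delta^\gamma h^\pm(z)$. So for small $\delta$
\begin{equation}\label{positive}
T(z,\eta)\ge\frac c{|Q|}\,\frac{H^+(z)}{H^+_Q}\,\frac{H^-(\eta)}{H^-_Q},\qquad z\in Q,\ \eta\in Q^- .
\end{equation}

We verify the hypothesis of Lemma \ref{improve}. Fix $N$, and consider only boxes whose
generations lie in one residue class modulo $N$. The sets $E_Q=Q\cap\{\rho>2^{-N}r_Q\}$ are
then disjoint, and so are the sets $W_{Q^-}$. Let $c_Q\ge0$, $g=\sum c_Q\one_{W_Q}$ and
$g^-=\sum c_Q\one_{W_{Q^-}}\le C\cN g$. By \eqref{positive} and Lemma \ref{diag},
$$
\Big\|\sum c_Q\frac{H^+}{H^+_Q}\one_{E_Q}\Big\|_X
\le C\Big\|\sum\one_{E_Q}T(\one_{W_{Q^-}}g^-)\Big\|_X\le C\|g\|_X ,
$$
with $C$ independent of $N$. Hence $\cH_{H^+}$ is bounded in $X$. The same argument for $T^*$,
with the roles of $Q$ and $Q^-$ exchanged, shows that $\cH_{H^-}$ is bounded in $X'$.

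It remains to treat $\cH_1$. Let $r=r_Q$ and $u^Q=SJ^*\one_{W_{Q^-}}$. Then
$$
u^Q(z)=\int_0^\infty\!\int_{W_{Q^-}}\frac{G(z^\zeta,\eta)-G(z^\zeta,\eta_\delta)}{\rho(\eta)}\,d\eta\,d\zeta .
$$
Let $z\in Q$. The first term contributes at least $cr^2$, by \eqref{lower} for $r<\zeta<2r$.
The second contributes at most $C\delta^\gamma r^2$, by \eqref{upper} and \eqref{decay}. Fix
$\delta$ so that \eqref{positive} holds and $u^Q\ge cr^2$ in $Q$.

Let $I^*$ be the smallest interval that contains the time intervals of $Q^-$ and $Q$. It has
length $3r^2$, and $u^Q$ vanishes at its left end. Therefore
$$
\int_{I^*}|T_0J^*\one_{W_{Q^-}}(x,\tau)|\,d\tau\ge cr^2,\qquad (x,t)\in Q .
$$
Let $E_Q^*$ be the set $E_Q$ with its time interval replaced by $I^*$. Our boxes split into
three families, in each of which the sets $E_Q^*$ are disjoint. For one family,
$$
\sum c_Q\one_{E_Q}\le C\mathcal M_t\Big(\sum\one_{E_Q^*}T_0J^*(\one_{W_{Q^-}}g^-)\Big).
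$$
By Lemma \ref{diag} the norm of the right-hand side is at most $C\|g\|_X$. Lemma \ref{improve}
now shows that $\cH_1$ is bounded, and Theorem \ref{criterion} is proved.\qed

\section{The problem in a wedge}\label{wedge}

\subsection{The critical exponents}

Let $\Omega=\cK$. We choose $h^\pm$ independent of $x''$, by applying Lemma \ref{profile} in
$K$ to the matrix $(a^{ij})_{i,j\le m}$. By \eqref{decay} and tameness,
$h^\pm(x,t)\le Ch^\pm(re_1,\tau)$ if $|x'|\le r$ and $|t-\tau|\le r^2$. Together with
\eqref{compare}, this shows that the solutions in \eqref{lambda} satisfy
$$
|v(x,t)|\le C\,\frac{h^+(|x'|e_1,t)}{h^+(Re_1,t)}\sup_{Z_R(t_0)}|v| .
$$
On the other hand, $v=h^+$ is one of these solutions. Hence $\lambda_q^\pm$ is the supremum of
those $\lambda$ for which
\begin{equation}\label{lambdah}
\Big(\frac1{|I|}\int_I\Big(\frac{h^\pm(re_1,t)}{h^\pm(Re_1,t)}\Big)^qdt\Big)^{1/q}
\le C\Big(\frac rR\Big)^\lambda
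\end{equation}
for all $0<r\le R$ and all intervals $I$ of length $R^2$. The quotient in \eqref{lambdah}
changes by a bounded factor on time intervals of length $r^2$. So its supremum is at most
$C(R/r)^{2/q}$ times its $q$-mean. This and \eqref{decay} prove \eqref{order}.

\subsection{Boundedness of the Hardy operators}

We call $Q$ an \emph{edge box} if the closure of its cube $\Delta$ meets $\{\hat x=0\}$. If $Q$
is an edge box, so is $Q^{(k)}$, and $|x'|\asymp r_Q$ on $W_Q$. On any other box
$|\hat x|\ge r_Q$, and $|x'|$ is comparable to a constant. Let $\cH_\Phi^\loc$ be the part of
the sum $\cH_\Phi$ taken over non-edge boxes. Then
$|x'|^\mu\cH_\Phi^\loc g\asymp\cH_\Phi^\loc(|x'|^\mu g)$ for $g\ge0$. Thus the boundedness of
$\cH_\Phi^\loc$ in $X_\mu$ does not depend on $\mu$.

\begin{lem}\label{edge}
Let $(\Phi,\lambda)$ be one of the pairs $(1,1)$, $(H^+,\lambda_q^+)$, $(H^-,\lambda_q^-)$. The
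operator $\cH_\Phi$ is bounded in $X_\mu$ if and only if $\cH_\Phi^\loc$ is bounded in $X_0$ and
\begin{equation}\label{ineq}
\mu+m/p+\lambda>1 .
\end{equation}
\end{lem}

\begin{proof}
Put
$$
\kappa_{j,k}(t)=2^{-k(\mu+m/p)}\frac{\Phi(2^{j-k}e_1,t)}{\Phi(2^je_1,t)},\qquad
a_k(q)=\sup_j\sup_{|I|=4^j}\Big(\frac1{|I|}\int_I\kappa_{j,k}^q\,dt\Big)^{1/q},
$$
where $I$ is dyadic. By \eqref{lambdah}, inequality \eqref{ineq} holds exactly when $a_k(q)$
decays exponentially in $k$.

Let $\mathcal W$ be the union of the sets $W_Q$ over all edge boxes. The operator
$\one_{\mathcal W}B_\Phi^k$ sees only the numbers $g_Q$ for edge boxes, and it acts separately
in each orthant of the variable $\hat x$. So let $g\ge0$ be constant on each $W_Q$ and
supported in the part of $\mathcal W$ that lies in one orthant. Let $g_j(x'',t)$ be its value
in generation $j$ multiplied by $2^{j(\mu+m/p)}$. This function is constant in $t$ on dyadic
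intervals of length $4^j$. In the scales $L_{p,q}$ and $\widetilde L_{p,q}$, respectively,
$\|g\|_{X_\mu}$ is comparable to
\begin{equation}\label{norms}
\Big\|\Big(\sum_j\int g_j^p\,dx''\Big)^{1/p}\Big\|_{L_q(\R)},\qquad
\Big(\sum_j\int\|g_j(x'',\cdot)\|_{L_q(\R)}^p\,dx''\Big)^{1/p}.
\end{equation}
Up to factors bounded above and below independently of $k$, the operator
$\one_{\mathcal W}B_\Phi^k$ multiplies $g_j$ by $\kappa_{j,k}$ and moves it to the index
$j-k$.\smallskip

\emph{Necessity.} If $\cH_\Phi$ is bounded, so is $\cH_\Phi^\loc$. By Lemma \ref{improve},
$\|B_\Phi^k\|$ decays exponentially. Testing on $g=\one_{W_Q}$ gives
$a_k(q)\le C\|B_\Phi^k\|$, and \eqref{ineq} follows.\smallskip

\emph{Sufficiency.} We claim that \eqref{ineq} implies the boundedness of
$\cE=\sum_k\one_{\mathcal W}B_\Phi^k$. This is enough. Indeed, let $g\ge0$, and let $Q$ be the
smallest edge box containing $z$. Then
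$$
(\cH_\Phi-\cH_\Phi^\loc)g(z)=\frac{\Phi(z)}{\Phi_Q}(\cE g)_Q .
$$
Either $z\in W_Q$, or $z$ lies in a non-edge box $Q'$ with $(Q')^{(1)}=Q$. Hence the last
expression is at most $C\cE g(z)+C\cH_\Phi^\loc\cN\cE g(z)$.

In the scale $\widetilde L_{p,q}$, \eqref{norms} gives
$\|\one_{\mathcal W}B_\Phi^k\|\le Ca_k(q)$, and the claim follows.

In the scale $L_{p,q}$ all generations are added up inside the time integral, and a further
argument is needed. Put $F_j(t)=\|g_j(\cdot,t)\|_{L_p}$. We have to estimate
$$
\Sigma_k=\Big\|\Big(\sum_j\kappa_{j,k}^pF_j^p\Big)^{1/p}\Big\|_q\qquad\text{by}\qquad
\Sigma_0=\Big\|\Big(\sum_jF_j^p\Big)^{1/p}\Big\|_q .
$$
By \eqref{poly}, $\kappa_{j,k}\le C2^{bk}$ for some $b$. Since
$\kappa^{\tilde q}\le(\sup\kappa)^{\tilde q-q}\kappa^q$, there are $\tilde q>q$ and $\eps>0$
such that $a_k(\tilde q)\le C2^{-2\eps k}$.

Let $\mathcal B_N$ be the family from Lemma \ref{packing} for the corresponding function
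$h^\pm$; for $\Phi=1$ let it be empty. Suppose that $|I|=4^j$ and $I\notin\mathcal B_N$. Then
$\kappa_{j,N}$ varies on $I$ by a factor that is bounded independently of $N$. So we can fix
$N$ such that on all these intervals
$$
\kappa_{j,N}\le Ca_N(\tilde q)\le2^{-\eps N}.
$$
It suffices to consider $k=lN$, for which $\kappa_{j,k}=\prod_{i<l}\kappa_{j-iN,N}$. For given
$t$, take the first $i$ for which the dyadic interval of length $4^{j-iN}$ containing $t$
belongs to $\mathcal B_N$, if there is one. This gives
$$
\kappa_{j,k}\le2^{-\eps k}+\sum_{i<l}2^{-\eps iN}
\sum_{I\in\mathcal B_N,\ |I|=4^{j-iN}}\one_I\,\kappa_{j-iN,\,k-iN}.
$$
Fix $i$. On an interval $I$ of the inner sum, $F_j$ equals a constant $c_I$, and the
$\tilde q$-mean of $\kappa_{j-iN,\,k-iN}$ is at most $C2^{-\eps(k-iN)}$. We bound the $\ell_p$
norm in $j$ by the $\ell_1$ norm and apply Lemma \ref{embed}. The term with index $i$ then
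contributes at most $C2^{-\eps k}\|\sup_jF_j\|_q$ to $\Sigma_k$. Thus
$\Sigma_k\le C(l+1)2^{-\eps k}\Sigma_0$, and $\cE$ is bounded.
\end{proof}

\begin{lem}\label{flat}
If {\rm(F)} holds, then $\cH_\Phi^\loc$ is bounded in $X_0$ for $\Phi=1,H^+,H^-$ and all
$1<p,q<\infty$.
\end{lem}

\begin{proof}
It is enough to prove, for each $\eps>0$, that
\begin{equation}\label{almost}
\Phi(z)\le C(\eps)(r_Q/\rho(z))^\eps\,\Phi_Q,\qquad z\in Q,\quad Q\text{ a non-edge box}.
\end{equation}
Indeed, then $\cH_\Phi^\loc g\le C\sum_k2^{\eps k}B_1^kg$ for $g\ge0$, and we can use
\eqref{B1} with $\eps<1/p$.

The case $\Phi=1$ is trivial, and $H^-$ is treated like $H^+$. Let $(y,t)\in\partial K\times\R$
be the point below $(x',t)$. Then $|y|\ge r_Q$. Let $\omega(r)$ be the supremum of $h^+$ over
the set $\{(\xi,\tau):\xi\in K,\ |\xi-y|<r,\ t-r^2<\tau\le t\}$. For $\delta\in(0,1)$ and
$r<c(\delta)|y|$, take $\mathbf n$ from (F). On this set the function
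$\beta=\delta+(\xi-y)\cdot\mathbf n/r$ lies in $(0,2)$. The barrier
$$
V=\frac{|\xi-y|^2+t-\tau}{r^2}+C_1(4\beta-\beta^2)
$$
satisfies $\cL V\ge0$ if $C_1=C_1(m,\nu)$ is large. It is nonnegative, and it is at least $1$
where $|\xi-y|=r$ or $\tau=t-r^2$. Hence $h^+\le\omega(r)V$, and so
$\omega(\delta r)\le C\delta\,\omega(r)$ with $C$ independent of $\delta$. Choose $\delta$ with
$C\delta\le\delta^{1-\eps}$ and iterate. Since $\omega(r_Q)\le Ch^+_Q$, we obtain
$h^+(z)\le C(\rho(z)/r_Q)^{1-\eps}h^+_Q$. This is \eqref{almost}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{lip}}

\emph{The admissible values of $\mu$.} Apply Theorem \ref{criterion} and Lemma \ref{edge}, the
latter with the parameters $(-\mu,p',q')$ in the case of $H^-$. We find that $\mu$ is
admissible if and only if the three operators $\cH_\Phi^\loc$ are bounded in the corresponding
unweighted spaces and
$$
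\mu+\frac mp>0,\qquad \mu+\frac mp+\lambda_q^+>1,\qquad -\mu+\frac m{p'}+\lambda_{q'}^->1 .
$$
These inequalities are equivalent to \eqref{range}, and they define a nonempty interval. The
condition on $\cH^\loc_\Phi$ does not involve $\mu$. Thus the set of admissible $\mu$ is empty
or equals \eqref{range}. Under (F) it is not empty, by Lemma \ref{flat}.

Let $p=q=2$, and let $K$ be arbitrary. For $v=G[g/\rho]$, the energy inequality and the Hardy
inequality in $x_1$ give
$$
\nu\|Dv\|_2^2\le\|g\|_2\|v/\rho\|_2\le2\|g\|_2\|Dv\|_2 .
$$
So $\cP$ is bounded in $L_2$. So is $\cH_1$, by \eqref{B1}. By Step 2 in Section \ref{graph},
$\mu=0$ is admissible.\smallskip

\emph{{\rm(a)} implies {\rm(b)} and solvability on the whole axis.} If $D^2u\in X_\mu$, the
boundary condition in \eqref{problem} is equivalent to $\rho^{-1}D_1u\in X_\mu$. This follows
from the Hardy inequality in the sets $K\cap\{2^j<|x'|<2^{j+1}\}$, applied to $D_1u$ in the
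scale $L_{p,q}$ and to $\|D_1u(x,\cdot)\|_q$ in the scale $\widetilde L_{p,q}$. Hence Theorem
\ref{criterion} gives the assertion on the whole axis. For existence in (b), approximate $f$ by
$f_k\in C_0^\infty(\cK\times(t_0,t_1))$ and note that $Sf_k=0$ for $t\le t_0$. For uniqueness,
extend the solution by zero to $t<t_0$ and use Theorem \ref{criterion}.\smallskip

\emph{{\rm(b)} implies {\rm(a)}, provided that some $\mu_0$ is admissible.} Let
$f\in C_0^\infty(\cK\times(t_0,t_1))$, and let $u$ be the solution from (b). It is enough to
show that $u=Sf$, since we may then let $t_0\to-\infty$ and $t_1\to\infty$.

The function $\langle z\rangle=1+|x|+|t|^{1/2}$ is tame, and
$\langle z\rangle\le C\langle z^\zeta\rangle$ for $\zeta>0$. On $\{\rho\ge1/2\}$, a tame
function and its reciprocal are bounded by powers of $\langle z\rangle$. By \eqref{upper},
\eqref{poly} and \eqref{interior}, for $\psi\in C_0^\infty(\cO)$ and every $b$ we have
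\begin{equation}\label{rapid}
\rho^{k-1}|D^kG[\psi]|\le C(b,k,\psi,t_1)\,g_b\quad\text{for }t<t_1,\qquad
g_b=\langle z\rangle^{-b}H^+ .
\end{equation}
The boundedness of $\cH_{H^+}$ gives
$\|H^+\one_Q\|_{X_{\mu_0}}\le C\|H^+\one_{W_Q}\|_{X_{\mu_0}}$. Using this for the boxes with
$r_Q=1$, we see that $g_b\in X_{\mu_0}$ for large $b$. Integration of \eqref{rapid} along rays
gives $|D^2Sf|\le C\langle z\rangle^{-b}\cH_1g_b$ for $t<t_1$. Therefore $D^2Sf$,
$\partial_tSf$ and $\rho^{-1}D_1Sf$ belong to $X_{\mu_0}$ on $(t_0,t_1)$, even after
multiplication by any power of $\langle z\rangle$.

If $\mu\ge\mu_0$, these functions belong to $X_\mu$, and $u=Sf$ by the uniqueness in (b).

If $\mu<\mu_0$, let $U=u-Sf$, extended by zero to $t<t_0$. Then
$\langle z\rangle^{\mu-\mu_0}(|D^2U|+\rho^{-1}|D_1U|)\in X_{\mu_0}$ for $t<t_1$. By the
adjoint form of \eqref{rapid}, the integrand in \eqref{test} with $v=D_1U$ is summable. So
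$D_1U=0$. Then $D^2U$ solves a homogeneous parabolic equation in
$\R^{n-1}\times(-\infty,t_1)$ and vanishes for $t<t_0$. It grows at most polynomially, by
\eqref{interior} at the points with $\rho=1$. Hence $D^2U=0$, $\partial_tU=0$ and $U=0$. Both
theorems are proved.\qed

\subsection{Examples}\label{examples}

{\bf 1. The averaged exponents can be much larger than $\lambda_c^\pm$.} Let $m=n=2$ and
$K=\{x_1>-|x_2|\}$. In the coordinates $\xi_{1,2}=(x_1\pm x_2)/\sqrt2$ we have
$K=\{\xi_1>0\}\cup\{\xi_2>0\}$. Fix $M\ge2$. For $M^i\le|t|<M^{i+1}$, $i\in\mathbb Z$, let
$$
A(t)=\operatorname{diag}(1,M^{-1})\ \text{ for even }i,\qquad
A(t)=\operatorname{diag}(M^{-1},1)\ \text{ for odd }i
$$
in these coordinates. Since $A$ is even, $\lambda_q^+=\lambda_q^-$. We claim that
\begin{equation}\label{gap}
\lambda_c^\pm\le C/\log M,\qquad\qquad \lambda_q^\pm=2/3\quad\text{for }1\le q\le3,
\end{equation}
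with an absolute constant $C$.

Let $v$ be the bounded solution of the homogeneous Dirichlet problem in $K$ with $v=1$ at
$t=-M^l$. Then $v(e_1,0)$ is the probability that the diffusion with matrix $A(s)$, started at
$e_1$, stays in $K$ for $0\le s\le M^l$. Its coordinates are independent. During the period
$[M^i,M^{i+1})$ the fast coordinate gains variance at least $M^{i+1}$, and the slow one at most
$2M^i$. Suppose that at the beginning of the period the slow coordinate is at least $M^{i/2}$
and the fast one is nonnegative. With probability at least an absolute constant $c_0$, the
slow coordinate stays positive and the fast one ends above $M^{(i+1)/2}$. The path then stays
in $K$, and our supposition holds for the next period. So $v(e_1,0)\ge cc_0^l$. Now
\eqref{lambda} with $q=\infty$ and $R=M^{l/2}$ gives
$\lambda_c^+\le2\log(1/c_0)/\log M$.

A constant diagonal matrix is reduced to the identity by a dilation of one axis, which
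preserves $K$. So it has a tame stationary solution that vanishes on $\partial K$ and is
homogeneous of degree $2/3$. Suppose that $A$ is constant on $(t-R^2,t)$. Applying
\eqref{compare} once with $h^+$ and once with this stationary solution, we get
\begin{equation}\label{twothirds}
h^+(re_1,t)/h^+(Re_1,t)\asymp(r/R)^{2/3},\qquad 0<r\le R .
\end{equation}
The same holds whenever $R\le|t|^{1/2}/3$. Indeed, $(t-2R^2,t]$ then contains at most one
jump $t_*$. For scales below $\sqrt{t-t_*}$ we use \eqref{twothirds} at the time $t$. For
larger scales we use it at the time $t_*$, together with tameness. With \eqref{decay} we
conclude that for all $t\ne0$ and $r\le R$
$$
h^+(re_1,t)/h^+(Re_1,t)\le C(r/R)^{2/3}+C\min\{1,(r^2/|t|)^{1/3}\}.
$$
Inserting this in \eqref{lambdah}, we obtain $\lambda_q^+\ge2/3$ for $q\le3$. The opposite
inequality follows from \eqref{twothirds}, and \eqref{gap} is proved.

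Thus for $3/2\le q\le3$ the exact range is $|\mu-1+2/p|<2/3$, whereas \eqref{oldrange}
requires $|\mu-1+2/p|<\lambda_c^+\le C/\log M$.\medskip

\noindent{\bf 2. Without (F) there may be no admissible $\mu$.} Let $m=n=3$,
$K=\{x_1>-|x_2|\}$ and $\cL=\partial_t-\Delta$. Then $H^+\asymp(x_1^2+x_2^2)^{-1/6}$. Let
$p\ge6$, and let $Q$ be a box adjacent to the $x_3$-axis and away from the origin. Then
$\cH_{H^+}\one_{W_Q}\ge H^+\one_Q/H^+_Q$ does not belong to $X_\mu$ for any $\mu$.

\section{Appendix}

The first lemma is the classical argument with random signs.

\begin{lem}\label{diag}
Let $T$ be bounded in $X$. Let the sets $E_i$ be pairwise disjoint, and let the sets $E_i'$ be
pairwise disjoint. Then every finite sum $\sum_i\one_{E_i}T\one_{E_i'}$ has norm at most $\|T\|$.
\end{lem}

\begin{proof}
This sum is the mean of $(\sum\epsilon_i\one_{E_i})\,T\,(\sum\epsilon_i\one_{E_i'})$ over all
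choices of signs $\epsilon_i=\pm1$.
\end{proof}

\begin{lem}\label{improve}
For tame $\Phi$ the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\cH_\Phi$ is bounded in $X$.
\item[\rm(ii)] There is $C$ such that, for every $N$ and every finite family of boxes whose
generations are congruent modulo $N$,
$$
\Big\|\sum c_Q\frac\Phi{\Phi_Q}\one_{Q\cap\{\rho>2^{-N}r_Q\}}\Big\|_X
\le C\Big\|\sum c_Q\one_{W_Q}\Big\|_X\qquad\text{for all }c_Q\ge0.
$$
\item[\rm(iii)] $\|B_\Phi^k\|\le C2^{-\eps k}$ for some $\eps>0$ and all $k$.
\end{itemize}
\end{lem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii). Assume (ii), and write $B^k=B^k_\Phi$. Let
$\mathcal C_N$ be the set of functions $\sum c_Q\one_{W_Q}$ of the kind described in (ii). The
operators $B^k$ preserve $\mathcal C_N$, and (ii) says that
$\|\sum_{k<N}B^kg\|_X\le C_1\|g\|_X$ for $g\in\mathcal C_N$, with $C_1$ independent of $N$.

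The functions $B^kg$, $0\le k<N$, have disjoint supports. Let $\ell=\max\{p,q\}$. By
Minkowski's inequality, $\sum\|g_k\|_X^\ell\le\|\sum g_k\|_X^\ell$ for disjointly supported
$g_k$. Hence $\|B^kg\|_X\le C_1N^{-1/\ell}\|g\|_X$ for some $k<N$. For this $k$,
$$
\|B^Ng\|_X=\|B^1B^{N-k-1}B^kg\|_X\le\|B^1\|\,C_1^2N^{-1/\ell}\|g\|_X .
$$
Fix $N$ so that the factor is at most $1/2$, and iterate. For arbitrary $g\in X$, split
$B^0|g|$ into $N$ parts according to the residue of the generation, and use monotone
convergence. This gives (iii).
\end{proof}

The next proof combines compactness with a packing estimate, a scheme familiar from \cite{DS}.

\begin{lem}\label{packing}
Let $h$ be $h^+$ or $h^-$ in the cone $K$. There is $C_0=C_0(\nu,K)$ with the following
property. For every $N$, the family $\mathcal B_N$ of dyadic intervals $I$, $|I|=4^j$,
$j\in\mathbb Z$, such that
$$
\sup_{t\in I}h(2^{j-N}e_1,t)>C_0\inf_{t\in I}h(2^{j-N}e_1,t)
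$$
satisfies $\sum_{I\in\mathcal B_N,\,I\subset I'}|I|\le C(N)|I'|$ for every interval $I'$.
\end{lem}

\begin{proof}
Let $h=h^+$; the other case follows by reversing time. Suppose first that $A$ is constant and
that $\bar h$ is a tame solution vanishing on the boundary, with the tameness constants of $h$.
Apply Proposition \ref{BHP}(i) at the vertex to $\bar h(x,t+\tau)$ and $\bar h(x,t)$, with
large $r$. It gives $\bar h(x,t+\tau)\le C_1\bar h(x,t)$ for all $x,t,\tau$, where
$C_1=C_1(\nu,K)$. We put $C_0=2C_1$.

Choose functions $\varphi_i\in C_0^\infty(\R)$, $i\ge1$, with zero integral, such that every
bounded function orthogonal to all of them is constant. For $I=[t_I,t_I+|I|)$ put
$A_I(t)=A(t_I+|I|t)$. For each $i$, the functions $|I|^{-1/2}\varphi_i((t-t_I)/|I|)$ satisfy
Bessel's inequality in $L_2(\R)$. Those with $I\subset I'$ are supported in a fixed dilate of
$I'$. Hence
$$
\sum_{I\subset I'}|I|\,\Big|\int A_I\varphi_i\,dt\Big|^2\le C(i)|I'| .
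$$
It therefore suffices to find $l=l(N)$ such that every $I\in\mathcal B_N$ satisfies
$|\int A_I\varphi_i\,dt|\ge1/l$ for some $i\le l$.

If there is no such $l$, there are $I_l\in\mathcal B_N$ with $\int A_{I_l}\varphi_i\,dt\to0$
for every $i$. Along a subsequence, $A_{I_l}$ converges weakly$^*$ in $L_\infty(\R)$, and the
limit $\bar A$ is constant. Consider the functions $h(|I_l|^{1/2}x,\,t_{I_l}+|I_l|t)$,
normalized to equal $1$ at $(e_1,0)$. They are uniformly tame. By \eqref{interior} and
\eqref{decay}, a subsequence converges locally uniformly up to the boundary, and locally
uniformly inside together with all $x$-derivatives. The limit $\bar h$ is a tame solution for
the matrix $\bar A$ that vanishes on the boundary. But the supremum of
$\bar h(2^{-N}e_1,\cdot)$ over $[0,1]$ is at least $2C_1$ times its infimum. This is a
contradiction.
\end{proof}

\begin{lem}\label{embed}
Let a family $\mathcal B$ of dyadic intervals satisfy the packing condition of Lemma
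\ref{packing}, and let $1<q<\tilde q<\infty$. For $I\in\mathcal B$, let $c_I\ge0$, and let
$\kappa_I\ge0$ be supported in $I$ with $\int\kappa_I^{\tilde q}\le|I|$. Then
$$
\Big\|\sum_{I\in\mathcal B}c_I\kappa_I\Big\|_q\le C\Big\|\sup_{I\in\mathcal B}c_I\one_I\Big\|_q .
$$
\end{lem}

\begin{proof}
Integration over level sets shows that $\sum b_I|I|\le C\int\sup_Ib_I\one_I$ for $b_I\ge0$.
Let $\ell=\tilde q'<q'$ and $0\le\varphi\in L_{q'}(\R)$. Then
$$
\int\varphi\sum c_I\kappa_I\le\sum c_I|I|\Big(\frac1{|I|}\int_I\varphi^\ell\Big)^{1/\ell}
\le C\int\sup_I(c_I\one_I)\,(\mathcal M_t\varphi^\ell)^{1/\ell}.
$$
H\"older's inequality and the maximal theorem complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS} G. David, S. Semmes, \emph{Analysis of and on uniformly rectifiable sets},
Amer. Math. Soc., Providence, 1993.

\bibitem{DKZ} H. Dong, D. Kim, H. Zhang, Neumann problem for non-divergence elliptic and
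parabolic equations with BMO$_x$ coefficients in weighted Sobolev spaces, arXiv:1502.05594.

\bibitem{DL} H. Dong, Z. Li, On the $W^2_p$ estimate for oblique derivative problem in
Lipschitz domains, arXiv:1808.02124.

\bibitem{FGS} E. B. Fabes, N. Garofalo, S. Salsa, A backward Harnack inequality and Fatou
theorem for nonnegative solutions of parabolic equations, Illinois J. Math. 30 (1986), 536--565.

\bibitem{FS} E. B. Fabes, M. V. Safonov, Behavior near the boundary of positive solutions of
second order parabolic equations, J. Fourier Anal. Appl. 3 (1997), 871--882.

\bibitem{FSY} E. B. Fabes, M. V. Safonov, Y. Yuan, Behavior near the boundary of positive
solutions of second order parabolic equations. II, Trans. Amer. Math. Soc. 351 (1999), 4947--4961.

\bibitem{FeSt} C. Fefferman, E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971),
107--115.

\bibitem{GSV1} M. G. Garroni, V. A. Solonnikov, M. A. Vivaldi, On the oblique derivative problem
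in an infinite angle, Topol. Methods Nonlinear Anal. 7 (1996), 299--325.

\bibitem{GSV2} M. G. Garroni, V. A. Solonnikov, M. A. Vivaldi, Green function for the heat
equation with oblique boundary conditions in an angle, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
25 (1997), 455--485.

\bibitem{KLS1} K.-H. Kim, K. Lee, J. Seo, A weighted Sobolev regularity theory of the parabolic
equations with measurable coefficients on conic domains in $\R^d$, arXiv:2103.10049.

\bibitem{KLS2} K.-H. Kim, K. Lee, J. Seo, Green's function estimates for time measurable
parabolic operators on polyhedrons and polyhedral cones, arXiv:2503.09861.

\bibitem{KN} V. Kozlov, A. Nazarov, The Dirichlet problem for non-divergence parabolic equations
with discontinuous in time coefficients, Math. Nachr. 282 (2009), 1220--1241.

\bibitem{KN1} V. Kozlov, A. Nazarov, The Dirichlet problem for non-divergence parabolic equations
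with discontinuous in time coefficients in a wedge, Math. Nachr. 287 (2014), 1142--1165.

\bibitem{KN2} V. Kozlov, A. Nazarov, Oblique derivative problem for non-divergence parabolic
equations with discontinuous in time coefficients, arXiv:1301.4415.

\bibitem{KN3} V. Kozlov, A. Nazarov, Oblique derivative problem for non-divergence parabolic
equations with discontinuous in time coefficients in a wedge, arXiv:1507.08390.

\bibitem{Kr1} N. V. Krylov, The heat equation in $L_q((0,T),L_p)$-spaces with weights,
SIAM J. Math. Anal. 32 (2001), 1117--1141.

\bibitem{Kr2} N. V. Krylov, Parabolic equations in $L_p$-spaces with mixed norms,
Algebra i Analiz 14 (2002), no. 4, 91--106.

\bibitem{LS} J. Lierl, L. Saloff-Coste, The Dirichlet heat kernel in inner uniform domains:
local results, compact domains and non-symmetric forms, arXiv:1210.4586.

\end{thebibliography}

\end{document}
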